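\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ml}{\mathcal}

\title{Global existence and exact lifespan for the nonlinear acoustic wave equation with second sound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when small solutions to the Cattaneo-type model of nonlinear acoustics are global. With a viscous dissipation $(-\Delta)^\alpha\psi_t$ of any positive strength, small Sobolev data give global solutions for all $n\geqslant1$ and $\alpha\in[0,1]$, with no $L^1$ assumption and no loss of regularity. Without viscosity the model is the Jordan-Moore-Gibson-Thompson equation in the critical case. We prove small data global existence for it when $n\geqslant4$, which answers a question of Chen, Liu, Palmieri and Qin. When $n\leqslant3$ we prove, for all nontrivial smooth compactly supported data, that the rescaled lifespan converges to the lifespan of a nonlocal Riccati equation. For $n=3$ this limit is always finite, so every such datum leads to blow-up at small amplitude. For $n=1$ the limit can be infinite.

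\medskip
\noindent\textbf{AMS Classification (2020)} 35L05, 35R11, 35A01, 35B40, 35B44.
\end{abstract}

\section{Introduction}
When Fourier's law of heat conduction is replaced by Cattaneo's law, the Kuznetsov equation of nonlinear acoustics becomes an equation of third order in time. We consider the Cauchy problem in $\R^n$ for
\begin{equation}\label{model}
(\tau\pa_t+1)\big(\psi_{tt}-c_0^2\Delta\psi+b\nu(-\Delta)^\alpha\psi_t\big)=\pa_t\Big(\frac{B}{2Ac_0^2}\psi_t^2+|\nabla\psi|^2\Big).
\end{equation}
Here $\psi$ is the velocity potential, $\tau>0$ the thermal relaxation, $c_0>0$ the speed of sound, $b\nu\geqslant0$ the viscosity, $B/A>0$ the parameter of nonlinearity, and $\alpha\in[0,1]$. This model was studied by Chen, Liu, Palmieri and Qin \cite{CLPQ}, to which we refer for its derivation.

\subsection{Background of the viscous model}
For $0<b\nu\ll1$, global solutions are constructed in \cite[Theorems 2.1--2.3]{CLPQ}, together with optimal decay rates and profiles, for small Sobolev data that also lie in $L^1$. These results need $n\geqslant2$ if $\alpha\leqslant1/2$, with a weaker conclusion for $(n,\alpha)=(2,0)$, and $n\geqslant3$ if $\alpha>1/2$. In the latter case the solution is less regular than the linear one, and \cite[Remark 6.1]{CLPQ} asks whether this loss can be removed. Global existence for the related Jordan-Moore-Gibson-Thompson (JMGT) equation with other damping terms is proved in \cite{RS,CT,CLL}.

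\subsection{Background of the inviscid model}
For $b\nu=0$, equation \eqref{model} is the JMGT equation in the critical case. Building on \cite{CP}, \cite[Theorem 2.4]{CLPQ} proves blow-up for $n\leqslant3$, assuming $\tau c_0>1$ and three sign conditions on data of size $\eps$. It bounds the lifespan from above by $C\eps^{-2/(3-n)}$ for $n=1,2$ and by $\exp(C/\eps)$ for $n=3$. We know of no matching lower bounds. Global existence for $n\geqslant4$ is posed as a problem in \cite[Remark 6.4]{CLPQ} and is still listed as open in the 2026 paper \cite{CLL}. For large data blow-up in bounded domains, see \cite{NW}.

\subsection{Main purpose of the paper}
We have three aims:
\begin{enumerate}
\item to show that small data global existence holds for \eqref{model} if and only if $b\nu>0$ or $n\geqslant4$;
\item to find the exact asymptotics of the lifespan, including the constant, in the remaining cases;
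\item to remove the sign conditions for blow-up when $n=3$, and to weaken them when $n=1,2$.
\end{enumerate}

The viscous result comes from an energy estimate in which the worst cubic term is a time derivative. In the inviscid case we use Klainerman's vector fields \cite{K}, which turn out to be compatible with the relaxation operator. The idea of reading the lifespan from an asymptotic equation for the radiation field is due to John \cite{J} and H\"ormander \cite{H}. Matching upper bounds for second-order wave equations were obtained by Godin \cite{G} and Alinhac \cite{A}.

In those works the asymptotic equation is of Riccati or Burgers type and can be solved explicitly. Ours is nonlocal, and we have no formula for its solutions. The main new step is to show that its blow-up always makes a certain integral diverge (Lemma \ref{Lem-div}). This divergence is passed to \eqref{model} by a plane wave test function, whose spherical mean is the function of Yordanov and Zhang \cite{YZ} used in \cite{CLPQ}.

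\subsection{Notations}
We write $\Box=\pa_t^2-\Delta$, $\pa u=(u_t,\nabla u)$, $|D|=(-\Delta)^{1/2}$ and $x=r\omega$ with $\omega\in\mathbb S^{n-1}$, where $\mathbb S^0=\{\pm1\}$ carries the counting measure. Further,
\[
\sigma=t-r,\qquad m=\frac{n-1}2,\qquad \ell(t)=\int_0^t(1+t')^{-m}\,dt'.
\]
For a function of $t$ or of $\sigma$, extended by zero to the left of its domain, we put $K*f(t)=\int_{-\infty}^te^{-(t-t')}f(t')\,dt'$. The relation $f\lesssim g$ means $f\leqslant Cg$ with $C$ independent of time and of $\eps$. Compactly supported data are supported in the ball $B_R$, $R\geqslant1$.

\section{Main results}
\subsection{Auxiliary functions and explanations}
The substitution $\psi(t,x)=\frac{2A\tau c_0^2}{2A+B}\,u\big(\frac t\tau,\frac x{c_0\tau}\big)$ turns the Cauchy problem for \eqref{model} into
\begin{equation}\label{Eq}
\begin{cases}
(\pa_t+1)(\Box u+\mu|D|^{2\alpha}u_t)=\pa_tQ,\qquad Q:=au_t^2+(1-a)|\nabla u|^2,\\
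(u,u_t,u_{tt})|_{t=0}=\eps(u_0,u_1,u_2),
\end{cases}
\end{equation}
with $a=B/(2A+B)\in(0,1)$ and $\mu=b\nu\tau(c_0\tau)^{-2\alpha}$. All results are stated for \eqref{Eq}. For compactly supported data set
\[
p_0=u_0+u_1,\qquad p_1=u_1+u_2,\qquad Q_0=au_1^2+(1-a)|\nabla u_0|^2,
\]
\[
\Lambda_\eps(\xi)=\int_{\R^n}(p_1+|\xi|p_0-\eps Q_0)\,e^{x\cdot\xi}\,dx.
\]
We call nontrivial data \emph{degenerate} if $p_0=p_1=0$. The linear solution is then $\eps e^{-t}u_0$, and sound is produced only by the nonlinearity. Accordingly we put
\[
\delta=\eps\ \text{ for nondegenerate data},\qquad\delta=\eps^2\ \text{ for degenerate data}.
\]

Let $n\leqslant3$ and let the data belong to $C_0^\infty$. With $\ml Rf(\sigma,\omega)=\int_{x\cdot\omega=-\sigma}f\,dS$, define
\[
J=\ml Rp_1+\pa_\sigma\ml Rp_0\ \ \text{(nondegenerate)},\qquad J=-2\int_0^\infty e^{-2t}\,\ml RQ_0(\sigma-t,\omega)\,dt\ \ \text{(degenerate)}.
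\]
The radiation field $P_0(\sigma,\omega)$ is
\[
\frac12\int_{-R}^\sigma J\,d\sigma'\ \ (n=1),\qquad\frac1{2\sqrt2\,\pi}\int_{-R}^\sigma\frac{J(\sigma',\omega)}{\sqrt{\sigma-\sigma'}}\,d\sigma'\ \ (n=2),\qquad\frac J{4\pi}\ \ (n=3).
\]
The function $v_0:=P_0-K*P_0=K*\pa_\sigma P_0$ is smooth, vanishes for $\sigma\leqslant-R$, and tends to $0$ as $\sigma\to\infty$, uniformly in $\omega$. Our \emph{asymptotic equation} for $v=v(s,\sigma,\omega)$ is
\begin{equation}\label{AE}
2v_s=v^2-K*v^2,\qquad v|_{s=0}=v_0,
\end{equation}
where the convolution is in $\sigma$.

For fixed $\omega$ this is an ODE in the Banach space of bounded continuous functions of $\sigma\geqslant-R$. Let $s_*(\omega)\in(0,\infty]$ be its lifespan. By continuous dependence on the data, $s_*(\omega)$ is lower semicontinuous, so
\[
s_*:=\min_\omega s_*(\omega)>0
\]
exists. Moreover, $v$ is bounded and continuous on $[0,s_1]\times\R\times\mathbb S^{n-1}$ for each $s_1<s_*$.

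\subsection{Global (in time) solutions to the viscous model}
\begin{theorem}\label{Thm-visc}
Let $n\geqslant1$, $\alpha\in[0,1]$, $\mu>0$, $\kappa\geqslant0$ and $\kappa>n/2-1$. If
\[
E_0:=\eps\|(u_0,u_1,u_2)\|_{H^{\kappa+2}\times H^{\kappa+\max\{1,2\alpha\}}\times H^\kappa}
\]
is sufficiently small, then \eqref{Eq} has a unique solution
\[
u\in C([0,\infty),H^{\kappa+2})\cap C^1([0,\infty),H^{\kappa+\max\{1,2\alpha\}})\cap C^2([0,\infty),H^\kappa).
\]
It satisfies $\|\pa u\|_{L^\infty_tH^{\kappa+1}}+\|\nabla\pa u\|_{L^2_tH^\kappa}\lesssim E_0$.
\end{theorem}
This is the regularity of the linear problem, so the loss in \cite[Theorem 2.2]{CLPQ} does not occur. We do not discuss decay rates.

\subsection{Global solutions and exact lifespan for the inviscid model}
For $\mu=0$ and $C_0^\infty$ data, let $T_\eps$ be the lifespan of the smooth solution.

\begin{theorem}\label{Thm-high}
Let $\mu=0$, $n\geqslant4$ and $u_0,u_1,u_2\in C_0^\infty$. For small $\eps$ we have $T_\eps=\infty$ and
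\[
|\pa u(t,x)|\lesssim\eps(1+t)^{-m}(1+|t-r|)^{-1/2}.
\]
Moreover, $\|\pa(u-u^+)(t)\|_{L^2}\lesssim\eps(1+t)^{-(n-3)/2}$ for a finite energy solution $u^+$ of $\Box u^+=0$.
\end{theorem}

\begin{theorem}\label{Thm-life}
Let $\mu=0$, $n\leqslant3$, and let $u_0,u_1,u_2\in C_0^\infty$ be not all zero. Then $\delta\,\ell(T_\eps)\to s_*$ as $\eps\to0$. That is,
\[
\lim_{\eps\to0}\delta T_\eps=s_*\ \ (n=1),\qquad\lim_{\eps\to0}\delta^2T_\eps=\frac{s_*^2}4\ \ (n=2),\qquad\lim_{\eps\to0}\delta\ln T_\eps=s_*\ \ (n=3).
\]
Furthermore:
\begin{enumerate}
\item[\rm(a)] If $n=3$, then $s_*<\infty$.
\item[\rm(b)] If $n=1,2$, then $s_*<\infty$ whenever $P_0$ is positive somewhere, or $\Lambda_0(\xi)>0$ for some $\xi\neq0$, or the data are nondegenerate and $\int p_1\,dx\geqslant0$.
\item[\rm(c)] If $n=1$, $u_0=u_1=0$ and $u_2\leqslant0$, then $s_*=\infty$.
\end{enumerate}
\end{theorem}

Thus the lifespan bounds of \cite{CLPQ} have the right order for the smooth data covered there. For $n=3$ they hold for all nondegenerate data, while degenerate data live for a time $\exp((s_*+o(1))\eps^{-2})$. For $n=1$ they fail without a sign condition. Theorems \ref{Thm-visc}--\ref{Thm-life} give the following criterion.

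\begin{coro}
The following are equivalent: {\rm(i)} for all $C_0^\infty$ data the solution to \eqref{Eq} is global when $\eps$ is small; {\rm(ii)} $\mu>0$ or $n\geqslant4$.
\end{coro}

\subsection{Blow-up of energy solutions to the inviscid model}
By an \emph{energy solution} on $[0,T)$ we mean a function
\[
u\in C([0,T),H^2)\cap C^1([0,T),H^1)\cap C^2([0,T),L^2),
\]
supported in $\{r\leqslant R+t\}$, that attains the data and solves \eqref{Eq} in the sense of distributions.

\begin{theorem}\label{Thm-blow}
Let $\mu=0$, $n\leqslant3$, and let $u$ be an energy solution on $[0,T)$ with nontrivial data and any $\eps>0$. If $\Lambda_\eps(\xi)\geqslant0$ for some $\xi\neq0$, then $T<\infty$. If $\Lambda_0(\xi)>0$ for some $\xi\neq0$, then $\ell(T)\lesssim\eps^{-1}$ for small $\eps$.
\end{theorem}

\begin{remark}
The second of the three sign conditions in \cite[Theorem 2.4]{CLPQ} says that the mean of $\Lambda_\eps$ over the sphere $|\xi|=c_0\tau$ is positive. Since $\Lambda_0\geqslant\Lambda_\eps$, it implies both hypotheses above. The other two conditions and the restriction $\tau c_0>1$ are therefore unnecessary.
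\end{remark}

\section{Global (in time) solutions to the viscous model}
We prove Theorem \ref{Thm-visc}, absorbing $\eps$ into the data. Put $z=Q-\Box u-\mu|D|^{2\alpha}u_t$. Then \eqref{Eq} is equivalent to
\begin{equation}\label{sys}
\Box u+\mu|D|^{2\alpha}u_t=z_t,\qquad z_t+z=Q,
\end{equation}
and $z_0:=z(0)$ satisfies $\|z_0\|_{H^\kappa}\lesssim E_0$. We use the two formulas
\begin{equation}\label{zt}
z_t=F-e^{-t}z_0\ \text{ with }F:=Q-K*Q,\qquad z_t=e^{-t}z_t(0)+K*Q_t.
\end{equation}
Since $\kappa\geqslant0$ and $\kappa+1>n/2$, the space $H^{\kappa+1}$ is an algebra of bounded functions, and multiplication by its elements is bounded on $H^\kappa$.

\subsection{The linear estimate and local solutions}
Let $\Box u+\mu|D|^{2\alpha}u_t=G$. Write $y=\widehat u$, $\rho=|\xi|$ and $\chi=\rho^2/(1+\rho^2)$. For a small $c=c(\mu)>0$, the standard modified energy
\[
\ml E=\tfrac12(|y'|^2+\rho^2|y|^2)+c\chi\operatorname{Re}(y'\bar y)
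\]
is comparable to $|y'|^2+\rho^2|y|^2$. Using $\chi\leqslant\rho^{2\alpha}$, $\chi\rho^{4\alpha-2}\leqslant\rho^{2\alpha}$ and Young's inequality, we find
\[
\ml E'+\frac\mu2\rho^{2\alpha}|y'|^2+\frac c4\chi\rho^2|y|^2\leqslant\operatorname{Re}(\widehat G\bar y')+\frac{c\,|\widehat G|^2}{1+\rho^2}.
\]
Define, with time norms taken over $[0,T]$,
\[
X=\|\pa u\|_{L^\infty H^{\kappa+1}}+\||D|^\alpha u_t\|_{L^2H^{\kappa+1}}+\|\nabla\pa u\|_{L^2H^\kappa}.
\]
Integration in $t$, and then in $\xi$ with the weight $1+\rho^2(1+\rho^2)^\kappa$, gives
\begin{equation}\label{lin}
X^2\lesssim\|\pa u(0)\|_{H^{\kappa+1}}^2+\|G\|_{L^2H^\kappa}^2+\sup_{t\leqslant T}\Big|\int_0^t\big[(G,u_t)_{L^2}+(\nabla G,\nabla u_t)_{H^\kappa}\big]dt'\Big|.
\end{equation}
Take $G=F-e^{-t}z_0$. In the term $(e^{-t}\nabla z_0,\nabla u_t)_{H^\kappa}$ we integrate by parts in $t$ for each fixed $\xi$. This bounds its contribution by
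\begin{equation}\label{z0}
C\|z_0\|_{H^\kappa}\|\Delta u\|_{L^\infty H^\kappa}\lesssim\|z_0\|_{H^\kappa}X.
\end{equation}
Hence, for $T\leqslant1$,
\[
X\lesssim\|\pa u(0)\|_{H^{\kappa+1}}+\|z_0\|_{H^\kappa}+\sqrt T\,\|F\|_{L^\infty H^{\kappa+1}}.
\]
The contraction principle now yields a unique local solution with $u\in C(H^{\kappa+2})\cap C^1(H^{\kappa+1})$. It continues as long as $\|\pa u\|_{H^{\kappa+1}}$ stays bounded, since $\|z\|_{H^\kappa}$ then stays bounded too.

If $\alpha>1/2$, we also need $u_t\in C(H^{\kappa+2\alpha})$. Let $k''+\mu\rho^{2\alpha}k'+\rho^2k=0$ with $k(0)=0$ and $k'(0)=1$. For large $\rho$ the characteristic roots are negative, and their distance is comparable to $\rho^{2\alpha}$. So $0\leqslant k\lesssim\rho^{-2\alpha}$, $|k'|\leqslant1$, and $k'$ changes sign once. Consequently $\|k'\|_{L^1}\lesssim\rho^{-2\alpha}$ and $\|k'\|_{L^2}\lesssim\rho^{-\alpha}$. From $y'=-\rho^2k\widehat u_0+k'\widehat u_1+k'*\widehat G$ we get, for $t\leqslant T$,
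\[
\rho^{2\alpha}|y'(t)|\lesssim\rho^2|\widehat u_0|+\rho^{2\alpha}|\widehat u_1|+|\widehat z_0|+\rho^\alpha\|\widehat F\|_{L^2(0,T)}.
\]
Dominated convergence gives the claim. For every $\alpha$, equation \eqref{sys} then shows that $u_{tt}\in C(H^\kappa)$.

\subsection{Uniform estimates and global existence}
Suppose that $Y:=X+E_0$ is small. By \eqref{sys} and \eqref{zt},
\[
\|\pa u_t\|_{L^2H^\kappa}\lesssim X+\|z_t\|_{L^2H^\kappa},\qquad\|z_t\|_{L^2H^\kappa}\lesssim E_0+X\|\pa u_t\|_{L^2H^\kappa}.
\]
Therefore
\begin{equation}\label{zb}
\|\pa u_t\|_{L^2H^\kappa}\lesssim Y,\qquad\|z_t\|_{L^2H^\kappa}+\|z_t\|_{L^\infty L^2}\lesssim E_0+Y^2.
\end{equation}
We apply \eqref{lin} with $G=z_t$. Since $\|\nabla F\|_{L^2H^\kappa}\lesssim X^2$, estimate \eqref{z0} shows that the gradient term contributes $O(X^3+E_0X)$.

It remains to treat $(z_t,u_t)$, where from now on brackets denote the $L^2$ product. As $z_t=Q_t-z_{tt}$,
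\[
\int_0^t(z_t,u_t)=\int_0^t(Q_t,u_t)-(z_t,u_t)\big|_0^t+\int_0^t(z_t,u_{tt}).
\]
By \eqref{zb}, the last two terms are $O(E_0Y+Y^3)$. In the first we integrate by parts in $x$ and substitute $\Delta u=u_{tt}+\mu|D|^{2\alpha}u_t-z_t$:
\begin{align*}
(Q_t,u_t)&=2a(u_t^2,u_{tt})-(1-a)(u_t^2,\Delta u)\\
&=\frac{3a-1}3\frac d{dt}\int u_t^3\,dx-(1-a)\mu(u_t^2,|D|^{2\alpha}u_t)+(1-a)(u_t^2,z_t).
\end{align*}
The first two terms on the right have time integrals $O(X^3)$, because
\[
\||D|^\alpha(u_t^2)\|_{L^2}\lesssim\|u_t\|_{L^\infty}\||D|^\alpha u_t\|_{L^2}.
\]
For the third we use $\|f\|_{L^\infty}^2\lesssim\|f\|_{H^{\kappa+1}}\|\nabla f\|_{H^\kappa}$. This is Agmon's inequality for $n=1$, and it follows from the Cauchy-Schwarz inequality in $\xi$ for $n\geqslant2$. It gives $\|\pa u\|_{L^4L^\infty}\lesssim X$, whence
\[
\|u_t^2\|_{L^4L^2}\lesssim X^2,\qquad\|z_t\|_{L^{4/3}L^2}\lesssim E_0+\|\pa u\|_{L^4L^\infty}\|\pa u_t\|_{L^2L^2}\lesssim E_0+Y^2.
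\]
Altogether $Y^2\lesssim E_0Y+Y^3$, uniformly in $T$. A continuity argument yields $Y\lesssim E_0$, which proves Theorem \ref{Thm-visc}.\qed

\section{The asymptotic equation}\label{Sec-AE}
Fix $\omega$ and put $U=\int_{-R}^\sigma v\,d\sigma'$ and $P=U+v$. These functions are $C^1$ in $\sigma$, since $v_0$ is. Equation \eqref{AE} reads $2v_s=\pa_\sigma(K*v^2)$, so
\begin{equation}\label{UP}
2U_s=K*v^2,\qquad2P_s=v^2,\qquad P_{\sigma s}=v(P_\sigma-v),\qquad U=K*P,\qquad P|_{s=0}=P_0.
\end{equation}
Also $2v_s\leqslant v^2$. In particular, if $v(s,\sigma)\leqslant0$, then $v(s',\sigma)\leqslant0$ for all $s'\geqslant s$.

\subsection{The mechanism of blow-up}
\begin{lemma}\label{Lem-div}
If $v_0\leqslant0$, then $s_*(\omega)=\infty$. If $s_*(\omega)<\infty$, then for some $\Sigma<\infty$
\[
\int_0^{s_*(\omega)}\!\!\int_{-R}^\Sigma v^2\,d\sigma\,ds=\infty.
\]
\end{lemma}
\begin{proof}
We first show that an upper bound for $v$ implies a lower bound. Suppose that $v\leqslant M$ on some time interval and $|v_0|\leqslant M$. Put $y(s)=\sup_\sigma(-v-M)_+$. Where $v<-M$ we have $-2v_s\leqslant(M+y)^2-M^2$. Thus $y(s)\leqslant\int_0^s(My+y^2/2)\,ds'$, and $y\equiv0$. So the solution continues as long as it is bounded above. This proves the first assertion.

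Now let $s_*(\omega)<\infty$. Choose $\Sigma$ such that $v_0\leqslant1/s_*(\omega)$ for $\sigma\geqslant\Sigma$. From $2v_s\leqslant v^2$ we get $v\leqslant2/s_*(\omega)$ there. Suppose that the double integral is finite. We show that $v$ is bounded above on $[0,s_*(\omega))\times[-R,\Sigma]$, which is a contradiction.

On this rectangle $U$ is bounded, by \eqref{UP}, and $P\geqslant P_0$. Choose a constant $c$ with $Z:=P+c\geqslant1$. Then $v=Z-E$, where $E:=U+c$ is bounded. Using \eqref{UP} we compute
\[
\pa_s\frac{Z_\sigma}{Z^2}=\frac{vE}Z\cdot\frac{Z_\sigma}{Z^2}-\frac{v^2}{Z^2}.
\]
Since $v/Z$ is bounded, so is $Z_\sigma/Z^2$. Hence $1/Z$ is Lipschitz in $\sigma$, uniformly in $s$. For every $\sigma_1\in[-R,\Sigma]$ it follows that
\[
\int_{-R}^\Sigma\frac{d\sigma}{Z(s,\sigma_1)^{-1}+C|\sigma-\sigma_1|}\leqslant\int_{-R}^\Sigma Z\,d\sigma=U(s,\Sigma)+\int_{-R}^\Sigma E\,d\sigma.
\]
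The right side is bounded, while the left side diverges logarithmically as $Z(s,\sigma_1)\to\infty$. So $Z$ is bounded, and therefore $v$ is bounded.
\end{proof}

\subsection{Criteria for blow-up}
\begin{lemma}\label{Lem-crit}
Let $P_0(\cdot,\omega)\not\equiv0$. Then $s_*(\omega)<\infty$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $P_0(\cdot,\omega)$ is positive somewhere;
\item[\rm(ii)] $P_0(\sigma,\omega)=-\beta e^{-2\sigma}$ for $\sigma\geqslant R$, with a constant $\beta\geqslant0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $s_*(\omega)=\infty$, and fix $\sigma>-R$. The Cauchy-Schwarz inequality gives
\[
U^2\leqslant(e^{\sigma+R}-1)\,K*v^2=2(e^{\sigma+R}-1)\,U_s.
\]
Hence $U\leqslant0$, and $U\to0$ as $s\to\infty$. Next, $P$ is nondecreasing in $s$ and $2P_s=(P-U)^2$. A nonzero limit of $P$, finite or not, would give $P_s\geqslant P^2/4$ for large $s$, which is impossible. Therefore
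\begin{equation}\label{id}
P(s,\sigma)=-\frac12\int_s^\infty v^2(s',\sigma)\,ds'\leqslant0.
\end{equation}
This settles (i).

If (ii) holds with $\beta=0$, then \eqref{id} gives $v=P=0$ for $\sigma\geqslant R$ and all $s$. So $U(\cdot,R)=0$ and $K*v^2(\cdot,R)=0$. This forces $v\equiv0$, a contradiction.

Let now $\beta>0$, and consider $\sigma\geqslant R$. We have $U(s,\sigma)<0$ for all $s$. Otherwise $U(\cdot,\sigma)$ would vanish from some time on, and so would $v$ on $[-R,\sigma]$. Backward uniqueness for \eqref{AE} on this interval would then give $P_0(\sigma)=0$.

Since $v=|U|-|P|$ and $|P|\leqslant\beta e^{-2\sigma}$, we have, as $\sigma\to\infty$,
\begin{equation}\label{W}
e^\sigma|U|\uparrow W(s):=\int_{-R}^\infty e^{\sigma'}|P|\,d\sigma'\in(0,\infty),\qquad e^\sigma v\to W(s).
\end{equation}

\emph{Step 1: the region $v>0$.} The function $Y=P_\sigma+2P$ vanishes at $s=0$ and satisfies $Y_s=vY+2v|P|$. If $v(s,\sigma)>0$, then $v(\cdot,\sigma)>0$ on $[0,s]$, so $Y(s,\sigma)\geqslant0$. Also $P(s,\sigma)<0$ by \eqref{id}. Thus, wherever $v>0$,
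\begin{equation}\label{mono}
\pa_\sigma(e^{2\sigma}|P|)\leqslant0,\qquad\pa_\sigma(e^\sigma v)=e^\sigma P_\sigma>0.
\end{equation}
In particular, $\{\sigma\geqslant R:v(s,\sigma)>0\}$ is a half-line. It is nonempty by \eqref{W}.

By \eqref{id}, $\int_0^\infty(e^\sigma v)^2\,ds=2\beta$ for all $\sigma\geqslant R$. If $v(\cdot,\sigma)$ were always positive, \eqref{mono} would make this integral strictly larger at $\sigma+1$ than at $\sigma$. Hence, for each $\sigma\geqslant R$, we have $v(s,\sigma)\leqslant0$ for large $s$.

\emph{Step 2: a lower bound for $|U|$.} For fixed $\sigma\geqslant R$ and large $s$ we now have $0<|U|\leqslant|P|$, so $|P|_s\geqslant-|P|^2/2$. This gives $\liminf_{s\to\infty}s|P|\geqslant2$. Fatou's lemma and $|U|=K*|P|$ yield
\[
\liminf_{s\to\infty}s|U|\geqslant2(1-e^{-1})>1\qquad\text{for }\sigma\geqslant R+1.
\]
For such $\sigma$ and large $s$, the function $y=s|P|\geqslant1$ therefore satisfies $sy'\geqslant y-\frac12(y-1)^2$. So $\liminf y\geqslant2+\sqrt3>3$. By Fatou's lemma again, there is $\sigma_1>R$ such that
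\begin{equation}\label{three}
s|U(s,\sigma_1)|\geqslant3\quad\text{and}\quad v(s,\sigma_1)\leqslant0\qquad\text{for large }s.
\end{equation}

\emph{Step 3: the contradiction.} For large $s$ let $\sigma_2\geqslant\sigma_1$ be the endpoint of the half-line of Step 1. On $[\sigma_1,\sigma_2]$ we have $U_\sigma=v\leqslant0$, and $v(s,\sigma_2)=0$. Hence $|P(s,\sigma_2)|=|U(s,\sigma_2)|\geqslant3/s$. Fatou's lemma and \eqref{id}--\eqref{mono} give
\[
\frac12\int_s^\infty W^2\,ds'\leqslant\liminf_{\sigma\to\infty}e^{2\sigma}|P(s,\sigma)|\leqslant e^{2\sigma_2}|U(s,\sigma_2)|\leqslant\frac{W(s)^2}{|U(s,\sigma_2)|}\leqslant\frac s3\,W(s)^2.
\]
So $s^{3/2}\int_s^\infty W^2\,ds'$ is finite and eventually nonincreasing. But \eqref{W} and \eqref{three} give $W\gtrsim1/s$, hence $\int_s^\infty W^2\,ds'\gtrsim1/s$. This is a contradiction.
\end{proof}

\subsection{Proof of assertions (a)--(c) in Theorem \ref{Thm-life}}
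For nondegenerate data and $\lambda>0$, the definitions give
\begin{equation}\label{Lap}
\int_{-R}^\infty P_0(\sigma,\omega)e^{-\lambda\sigma}\,d\sigma=\tfrac12(2\pi)^{-m}\lambda^{m-1}\Lambda_0(\lambda\omega).
\end{equation}
If $P_0\equiv0$, then by analyticity $\int(p_1+\lambda p_0)e^{\lambda x\cdot\omega}dx=0$ for all real $\lambda$ and all $\omega$. Comparing $(\lambda,\omega)$ with $(-\lambda,-\omega)$ gives $p_0=p_1=0$. So for nondegenerate data there is a direction with $P_0(\cdot,\omega)\not\equiv0$.

(a) Lemma \ref{Lem-crit}(ii) applies with $\beta=0$ to nondegenerate data. For degenerate data it applies with $\beta=\frac1{2\pi}\int e^{2\sigma}\ml RQ_0\,d\sigma>0$.

(b) If $P_0$ is positive somewhere, we use Lemma \ref{Lem-crit}(i). By \eqref{Lap}, this is the case when $\Lambda_0(\xi)>0$ for some $\xi\neq0$, and in particular when $\int p_1\,dx>0$. Let $\int p_1\,dx=0$, and choose $\omega$ with $P_0(\cdot,\omega)\not\equiv0$. If $n=1$, then $P_0=0$ for $\sigma\geqslant R$, and Lemma \ref{Lem-crit}(ii) applies. If $n=2$, the right side of \eqref{Lap} is $O(\lambda^{1/2})$ as $\lambda\to0$, so $P_0(\cdot,\omega)$ cannot be nonpositive.

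(c) Here $v_0=\frac12K*\ml Ru_2\leqslant0$, and Lemma \ref{Lem-div} applies.\qed

\section{Long-time existence for the inviscid model}\label{Sec-long}
Let $\mu=0$, and let the data be nontrivial and in $C_0^\infty$. By \eqref{sys}, $(\pa u,Q-\Box u)$ solves a semilinear symmetric hyperbolic system, so the standard local theory applies. There is a unique smooth solution, supported in $\{\sigma\geqslant-R\}$, and it continues while $\pa u$ is bounded. On any fixed time interval it exists for small $\eps$ and depends smoothly on $\eps$.

Put $w=u$ for nondegenerate data and $w=u-\eps e^{-t}u_0$ for degenerate data. On every bounded time interval,
\begin{equation}\label{conv}
w/\delta\to\varphi\quad\text{in }C^\infty\quad\text{as }\eps\to0,
\end{equation}
where $\varphi$ is the first, respectively the second, Taylor coefficient of $u$ in $\eps$. The function $p=\varphi+\varphi_t$ solves $\Box p=0$ with data $(p_0,p_1)$, respectively $\Box p=-2e^{-2t}Q_0$ with zero data.

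For $n\leqslant3$, Friedlander's formula \cite[Section 6.2]{H} states that $r^mp(r+\sigma,r\omega)\to P_0(\sigma,\omega)$ as $r\to\infty$, uniformly for bounded $\sigma$ and all $\omega$. In the degenerate case it is combined with Duhamel's principle. Since $\varphi_t=p-K*p$ for $r>R$, we obtain in the same sense
\begin{equation}\label{rad}
r^m\varphi_t(r+\sigma,r\omega)\to v_0(\sigma,\omega).
\end{equation}

\subsection{Vector fields and relaxation}
Let $\Gamma$ range over the translations $\pa_t,\pa_i$ and the homogeneous fields
\[
\Omega_{ij}=x_i\pa_j-x_j\pa_i,\qquad L_i=t\pa_i+x_i\pa_t,\qquad S=t\pa_t+x\cdot\nabla.
\]
Put $|f|_j=\sum_{|I|\leqslant j}|\Gamma^If|$, summed over all words $I$ of length at most $j$, and $\|f\|_j=\|\,|f|_j\|_{L^2}$. We recall that $|\pa f|_j$ is comparable to $\sum_{|I|\leqslant j}|\pa\Gamma^If|$ and that $|\Box\Gamma^If|\lesssim|\Box f|_{|I|}$. We also use the Klainerman-Sobolev inequality (\cite{K}, \cite[Proposition 6.5.1]{H}):
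\begin{equation}\label{KS}
|f(t,x)|\lesssim(1+t+r)^{-m}(1+|\sigma|)^{-1/2}\|f(t)\|_{[n/2]+1}.
\end{equation}

\begin{lemma}\label{Lem-mem}
If $z_t+z=Q$, then
\[
|z|_j(t,x)\lesssim e^{-t/2}|z|_j(0,x)+\int_0^te^{-(t-t')/2}|Q|_j(t',x)\,dt'.
\]
\end{lemma}
\begin{proof}
We have $[\pa_t,L_i]=\pa_i$ and $[\pa_t,S]=\pa_t$, and the other fields commute with $\pa_t$. So $[\pa_t,\Gamma^I]$ is a sum of words of the same length with one homogeneous field fewer. The vector $\mathbf z=(\Gamma^Iz)_{|I|\leqslant j}$ therefore solves $\mathbf z_t+\mathbf z=\ml A\mathbf z+(\Gamma^IQ)_{|I|\leqslant j}$ with a constant nilpotent matrix $\ml A$. It remains to note that $|e^{t(\ml A-1)}|\lesssim e^{-t/2}$.
\end{proof}

\begin{lemma}\label{Lem-en}
For each $N$ there is $C_0$ such that, for small $\eps$ and all $t<T_\eps$,
\[
\|\pa w(t)\|_N\leqslant C_0\delta\exp\Big(C_0\int_0^t\big\|\,|\pa w|_{[N/2]}(t')\big\|_{L^\infty}dt'\Big).
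\]
\end{lemma}
\begin{proof}
Put $z=Q-\Box w$. Since $(\pa_t+1)\Box(e^{-t}u_0)=0$, we have $z_t+z=Q$ in both cases. By \eqref{conv}, all derivatives of $w$ and $z$ at $t=0$ are $O(\delta)$, with supports in $B_R$. The energy inequality, Lemma \ref{Lem-mem} and Fubini's theorem give
\[
\|\pa w(t)\|_N\lesssim\delta+\int_0^t\|Q\|_N\,dt'.
\]
By the Leibniz rule,
\[
\|Q\|_N\lesssim\big\|\,|\pa w|_{[N/2]}\big\|_{L^\infty}\|\pa w\|_N+e^{-t/2}\big(\eps\|\pa w\|_N+\eps^2\big),
\]
where the last term occurs only for degenerate data. Gronwall's inequality concludes the proof.
\end{proof}

Letting $\eps\to0$ at fixed $t$, we find $\|\pa\varphi(t)\|_N\leqslant C_0$. So by \eqref{KS},
\begin{equation}\label{phib}
|\pa\varphi|_5\lesssim(1+t+r)^{-m}.
\end{equation}

\subsection{Proof of Theorem \ref{Thm-high}}
Take $N=n+2$, so that $[N/2]+[n/2]+1\leqslant N$. As long as $\|\pa w\|_N\leqslant3C_0\delta$, inequality \eqref{KS} gives $|\pa w|_{[N/2]}\lesssim\delta(1+t)^{-m}$. This is integrable in time because $m>1$. For small $\eps$, Lemma \ref{Lem-en} then improves the bound to $2C_0\delta$. Hence $T_\eps=\infty$, and \eqref{KS} gives the pointwise estimate.

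Finally, \eqref{sys} and \eqref{zt} give $\|\Box u(t)\|_{L^2}\lesssim\eps(1+t)^{-m}$. The existence of $u^+$ and the stated rate follow from Duhamel's formula.\qed

\subsection{The lower bound for the lifespan when $n\leqslant3$}
Fix $0<s_1<s_*$, and define $t_\eps$ by $\delta\ell(t_\eps)=s_1$. Given $\Sigma$, $r_0$ and $T$, we use the coordinates $(r,\sigma,\omega)$ in the strip
\[
\ml S=\{r\geqslant r_0,\ -R\leqslant\sigma\leqslant\Sigma,\ r+\sigma\leqslant T\}.
\]
There we put
\[
v_\eps=\delta^{-1}r^mu_t,\qquad s(r)=\delta\int_{r_0}^r\rho^{-m}\,d\rho.
\]
We always take $r_0\geqslant2(\Sigma+R+1)$. Then $r/2\leqslant1+t\leqslant2r$ and $u=w$ in $\ml S$. If $T\leqslant t_\eps$, then also $s(r)\leqslant s_1$.

\begin{prop}\label{Prop-low}
For small $\eps$ we have $T_\eps>t_\eps$. Moreover, let $\Sigma,\eta>0$. For every sufficiently large $r_0$, and then for all sufficiently small $\eps$,
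\begin{equation}\label{approx}
|v_\eps(r,\sigma,\omega)-v(s(r),\sigma,\omega)|\leqslant\eta\quad\text{in }\ml S\text{ with }T=t_\eps.
\end{equation}
\end{prop}
\begin{proof}
Let $T<T_\eps$ and $T\leqslant t_\eps$, and assume that
\begin{equation}\label{boot}
|\pa w|_5\leqslant M\delta(1+t)^{-m}\quad\text{on }[0,T]\times\R^n.
\end{equation}
We show that for $\eps\leqslant\eps(M)$ this implies \eqref{boot} with a constant $M_*$ that depends only on the data and $s_1$. We may enlarge $M_*$ so that \eqref{boot} holds with $M_*$ at $t=0$. The choice $M=2M_*$ and a continuity argument then give $T_\eps>t_\eps$.

\emph{Step 1: away from the cone.} Lemma \ref{Lem-en} with $N=10$ and \eqref{KS} give
\begin{equation}\label{crude}
|\pa w|_8\leqslant M'\delta(1+t)^{-m}(1+|\sigma|)^{-1/2},\qquad M'=C\exp(C_0Ms_1).
\end{equation}
Take any $\Sigma\geqslant M'^2$. For $\sigma\geqslant\Sigma$, estimate \eqref{boot} then holds with constant $1$.

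The points with $-R\leqslant\sigma\leqslant\Sigma$ and $r\leqslant r_0$ lie in a bounded time interval. By \eqref{conv} and \eqref{phib}, once $\eps$ is small, \eqref{boot} holds there with a constant depending only on the data. It remains to treat $\ml S$. Below, the constants in $O(\cdot)$ may depend on $M$ and $\Sigma$, but not on $r_0$ or $\eps$.

\emph{Step 2: integration along rays.} Integrating \eqref{crude} in $t$ from $\sigma=-R$, we get $|w|_7=O(\delta r^{-m})$ in $\ml S$. Let $\phi=\Gamma^Iw$ with $|I|\leqslant5$. We have $(t+r)(\pa_t+\pa_r)=S+\sum\omega_iL_i$, and $r(\pa_i-\omega_i\pa_r)$ is a bounded combination of rotations. Hence
\begin{equation}\label{good}
\pa_i\phi=-\omega_i\phi_t+O(\delta r^{-m-1}),\qquad\tfrac12(\pa_t-\pa_r)(r^m\phi)=r^m\phi_t+O(\delta r^{-1}).
\end{equation}
Moreover,
\[
(\pa_t+\pa_r)(\pa_t-\pa_r)(r^m\phi)=r^m\Box\phi+r^{m-2}\Big(\sum_{i<j}\Omega_{ij}^2-m(m-1)\Big)\phi=r^m\Box\phi+O(\delta r^{-2}).
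\]
Integration with $\sigma$ and $\omega$ fixed gives
\begin{equation}\label{ray}
r^m\phi_t=(r^m\phi_t)\big|_{r=r_0}+\frac12\int_{r_0}^r\rho^m\,\Box\phi\,d\rho+O(\delta/r_0).
\end{equation}

\emph{Step 3: the case $\phi=w$.} For $r>R$ we have $z(0,x)=0$. So $\Box w=Q-K*Q$, where the convolution is in $\sigma$ at fixed $(r,\omega)$. By \eqref{good}, $r^{2m}Q=\delta^2(v_\eps^2+O(r^{-1}))$. Since $ds=\delta r^{-m}dr$, formula \eqref{ray} becomes
\[
v_\eps=v_\eps|_{r=r_0}+\frac12\int_0^{s(r)}(v_\eps^2-K*v_\eps^2)\,ds+O(r_0^{-1}).
\]
By \eqref{conv} and \eqref{rad}, $v_\eps|_{r=r_0}-v_0$ is uniformly as small as we like if first $r_0$ is large and then $\eps$ is small.

The strip is stable under decreasing $r$ to $r_0$ and $\sigma$ to $-R$, and both $v_\eps$ and $v$ are $O(1)$. We may therefore subtract the integrated form of \eqref{AE} and apply Gronwall's inequality to the supremum of the difference over the section of $\ml S$ at $r$. This gives $|v_\eps-v|\leqslant\eta$ in $\ml S$ for any prescribed $\eta>0$.

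\emph{Step 4: higher derivatives.} Let $X_j(r)$ be the supremum of $\delta^{-1}r^m|\pa w|_j$ over the section of $\ml S$ at $r$. Step 3 and \eqref{good} give $X_0\leqslant C(1+\sup_{s\leqslant s_1}\|v(s)\|_{L^\infty})$. For $1\leqslant j\leqslant5$ we have
\[
|Q|_j\lesssim|\pa w|_0|\pa w|_j+|\pa w|_{j-1}^2.
\]
By Lemma \ref{Lem-mem}, $|\Box w|_j$ is bounded on each section by a constant times the supremum of $|Q|_j$ over that section. This constant does not depend on $\Sigma$. Thus \eqref{good}, \eqref{ray}, \eqref{conv} and \eqref{phib} yield, for $r_0$ large and then $\eps$ small,
\[
X_j(r)\leqslant C+C\int_0^{s(r)}\big(X_0X_j+X_{j-1}^2\big)\,ds,
\]
with $C$ independent of $M$ and $\Sigma$. Gronwall's inequality and induction on $j$ bound $X_5$ in terms of the data and $s_1$ alone. This provides $M_*$.

Finally, \eqref{boot} now holds with $T=t_\eps$. Since $\Sigma$ can be taken arbitrarily large, Step 3 proves \eqref{approx}.
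\end{proof}

As $s_1<s_*$ is arbitrary, we have proved that
\begin{equation}\label{liminf}
\liminf_{\eps\to0}\delta\ell(T_\eps)\geqslant s_*.
\end{equation}

\section{Blow-up of solutions to the inviscid model}
\subsection{Construction of the iteration frame}
Let $n\leqslant3$, and let $u$ be an energy solution on $[0,T)$. For $\lambda>0$ and $\omega_0\in\mathbb S^{n-1}$ put
\[
f(t)=\int u\,e^{\lambda x\cdot\omega_0}dx,\qquad g(t)=\int Q\,e^{\lambda x\cdot\omega_0}dx,\qquad\ml D=e^{-\lambda t}f,\qquad q=e^{-\lambda t}g.
\]
Then $f\in C^2$, the function $g\geqslant0$ is continuous, and $(\pa_t+1)(f''-\lambda^2f)=g'$ in the sense of distributions. Solving this equation gives
\[
f=f_{\rm hom}+\int_0^t(K*\cosh\lambda\,\cdot)(t-t')\,g(t')\,dt'.
\]
Here $f_{\rm hom}$ solves the homogeneous equation with data $(f,f',f''-g)|_{t=0}$.

Applying $(\pa_t+1)(\pa_t+\lambda)$ to $f_{\rm hom}$ at $t=0$, we see that its coefficient of $e^{\lambda t}$ is $\eps\Lambda_\eps(\lambda\omega_0)/(2\lambda(1+\lambda))$. The rest of $f_{\rm hom}$ is bounded by $C(\eps+\eps^2)$. Moreover,
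\[
e^{-\lambda t}\int_0^te^{-(t-t')}\cosh(\lambda t')\,dt'\geqslant\frac{1-e^{-t}}{2(1+\lambda)}.
\]
Hence
\begin{equation}\label{frame}
\ml D(t)\geqslant\frac{\eps\Lambda_\eps(\lambda\omega_0)}{2\lambda(1+\lambda)}-C(\eps+\eps^2)e^{-\lambda t}+\frac1{2(1+\lambda)}\int_0^t\big(1-e^{-(t-t')}\big)q(t')\,dt'.
\end{equation}

The section of $B_{R+t}$ by the plane $x\cdot\omega_0=R+t-y$ has measure $\lesssim((R+t)y)^m$. So $\int_{B_{R+t}}e^{\lambda(x\cdot\omega_0-t)}dx\lesssim(1+t)^m$. Since $\lambda\ml D=-\int\omega_0\cdot\nabla u\,e^{\lambda(x\cdot\omega_0-t)}dx$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
q(t)\gtrsim(1+t)^{-m}\ml D(t)^2.
\end{equation}

The next lemma is a variant of a lemma of Li and Zhou \cite{LZ}.

\begin{lemma}\label{Lem-ode}
Let $\eta,c>0$ and $t_1\geqslant0$, and let $\ml D$ be continuous on $[t_1,T)$ with
\[
\ml D(t)\geqslant y(t):=\eta+c\int_{t_1}^t\big(1-e^{-(t-t')}\big)(1+t')^{-m}\ml D(t')^2\,dt'.
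\]
Then $\ell(T)\leqslant\ell(t_1)+C(\eta^{-1}+\eta^{-1/2})$, where $C$ depends only on $c$ and $m$.
\end{lemma}
\begin{proof}
The function $y$ is continuous and nondecreasing. Let $t_j$ be the first time at which $y=2^{j-1}\eta$, or $t_j=T$ if there is none. Then $t_j\to T$. For $t_j\leqslant t<t_{j+1}$ we have $2^j\eta\geqslant c\,4^{j-1}\eta^2I$, where
\[
I=\int_{t_j}^t\big(1-e^{-(t-t')}\big)(1+t')^{-m}\,dt'.
\]
Put $h=\ell(t)-\ell(t_j)$. If $t-t_j\geqslant2$, then $I\geqslant\frac12(1-e^{-1})h$. Otherwise $I\gtrsim(t-t_j)^2(1+t_j)^{-m}\geqslant h^2$. In both cases $h\lesssim(2^j\eta)^{-1}+(2^j\eta)^{-1/2}$. Summing over $j$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-blow}}
Write $\xi=\lambda\omega_0$. Suppose that $\Lambda_\eps(\xi)\geqslant0$ and $T=\infty$. Since $u\not\equiv0$, we have $q\not\equiv0$. Take $t_1$ large. Then the first two terms in \eqref{frame}, together with the integral over $[0,t_1]$, exceed some $\eta>0$ for all $t\geqslant t_1$. By \eqref{CS}, Lemma \ref{Lem-ode} gives $\ell(\infty)<\infty$. This is false for $n\leqslant3$.

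If $\Lambda_0(\xi)>0$ and $\eps$ is small, the first two terms in \eqref{frame} exceed $c'\eps$ for $t\geqslant t_1$. Here $c'>0$ and $t_1$ are independent of $\eps$. Lemma \ref{Lem-ode} then gives $\ell(T)\lesssim\eps^{-1}$.\qed

\subsection{The exact upper bound for the lifespan}
In view of Section \ref{Sec-AE} and \eqref{liminf}, Theorem \ref{Thm-life} will be proved once we show that $\limsup_{\eps\to0}\delta\ell(T_\eps)\leqslant s_*$ when $s_*<\infty$. Choose $\omega_0$ with $s_*(\omega_0)=s_*$, take $\Sigma$ from Lemma \ref{Lem-div}, and set $\lambda=1$. Let $s_1<s_*$ and $t_\eps$ be as in Proposition \ref{Prop-low}.

We use $Q\geqslant au_t^2$ together with
\[
x\cdot\omega_0-t=-\sigma-r(1-\omega\cdot\omega_0),\qquad dx\,dt=r^{2m}dr\,d\sigma\,d\omega,\qquad\delta\,dr=r^m\,ds.
\]
These give
\[
\frac1\delta\int_0^{t_\eps-1}q\,dt\geqslant ae^{-\Sigma}\int_{r_0}^{t_\eps-1-\Sigma}\!\int_{-R}^\Sigma\int_{\mathbb S^{n-1}}v_\eps^2\;r^me^{-r(1-\omega\cdot\omega_0)}\,d\omega\,d\sigma\,ds(r).
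\]
As $r\to\infty$, the measures $r^me^{-r(1-\omega\cdot\omega_0)}d\omega$ converge weakly to $(2\pi)^m$ times the unit mass at $\omega_0$. For fixed $r_0$ we have $s(t_\eps-1-\Sigma)\to s_1$ as $\eps\to0$. We insert \eqref{approx} and let $\eps\to0$, then $r_0\to\infty$, then $\eta\to0$. Since $v$ is uniformly continuous on compact sets, we obtain
\[
\liminf_{\eps\to0}\frac1\delta\int_0^{t_\eps-1}q\,dt\geqslant a(2\pi)^me^{-\Sigma}\int_0^{s_1}\!\!\int_{-R}^\Sigma v^2(s,\sigma,\omega_0)\,d\sigma\,ds.
\]
By Lemma \ref{Lem-div}, the right side tends to infinity as $s_1\uparrow s_*$.

For $t\geqslant t_\eps$ the first two terms in \eqref{frame} are $O(\delta)$, uniformly in $s_1$ once $\eps$ is small. Indeed, $\eps\Lambda_\eps=O(\delta)$ in both the degenerate and the nondegenerate case, and $t_\eps\geqslant s_1/\delta$. Given any $H>0$, we can therefore choose $s_1<s_*$ such that, for small $\eps$ and $t_\eps\leqslant t<T_\eps$,
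\[
\ml D(t)\geqslant H\delta+\frac14\int_{t_\eps}^t\big(1-e^{-(t-t')}\big)q(t')\,dt'.
\]
By \eqref{CS} and Lemma \ref{Lem-ode},
\[
\delta\ell(T_\eps)\leqslant s_*+C/H+C\sqrt{\delta/H},
\]
with $C$ independent of $H$ and $\eps$. Letting $\eps\to0$ and then $H\to\infty$ completes the proof of Theorem \ref{Thm-life}.\qed

\section{Final remarks}\label{Sec-final}
The table collects the results for nontrivial $C_0^\infty$ data and small $\eps$.
\begin{center}
\begin{tabular}{llll}
\toprule
Model & Dimension & Lifespan & Finiteness of $s_*$\\
\midrule
Viscous, $\alpha\in[0,1]$ & $n\geqslant1$ & global solution & \\
Inviscid & $n\geqslant4$ & global solution & \\
Inviscid & $n=3$ & $\delta\ln T_\eps\to s_*$ & always finite\\
Inviscid & $n=2$ & $\delta^2T_\eps\to s_*^2/4$ & finite under (b)\\
Inviscid & $n=1$ & $\delta T_\eps\to s_*$ & finite under (b), infinite under (c)\\
\bottomrule
\end{tabular}
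\end{center}

\begin{remark}
The constant $s_*$ is defined through \eqref{AE}, but the proofs of Lemmas \ref{Lem-div} and \ref{Lem-crit} give explicit bounds. We have $s_*\geqslant2/\sup(v_0)_+$, and $s_*\leqslant2(e^{\sigma+R}-1)/(K*P_0)(\sigma,\omega)$ at every point where $K*P_0>0$.
\end{remark}

\begin{remark}
Two questions remain open in dimensions one and two. When $s_*=\infty$, Theorem \ref{Thm-life} shows only that $\delta\ell(T_\eps)\to\infty$, and we do not know whether the solution can be global. We also do not know whether $s_*=\infty$ occurs for $n=2$.
\end{remark}

\end{document}
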